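\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\wfvs}{\textsc{Weighted-FVS}}
\newcommand{\nwst}{\textsc{Node-Weighted Steiner Tree}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sla}{\mathrm{slack}}
\newcommand{\vaf}{\mathrm{va}_f}

\newcommand{\defproblem}[3]{
  \vspace{3mm}
\noindent\fbox{
  \begin{minipage}{.95\textwidth}
  #1\\
  {\bf Input:} #2 \\
  {\bf Output:} #3
  \end{minipage}
  }
  \vspace{3mm}
}

\newtheorem{redrule}{Reduction Rule}

\title{A Tight Integrality Gap for {\sc Feedback Vertex Set} in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{feedback vertex set} of a graph is a set of vertices that meets every cycle. The standard linear relaxation for finding one of minimum weight has a constraint for each cycle. Goemans and Williamson studied its integrality gap on planar graphs in the 1990s, and the best upper bound known to us is $2.4$, due to Berman and Yaroslavtsev. We prove that this gap is exactly $2$. The bound comes with a polynomial time rounding algorithm. It extends to the projective plane and fails on the torus. As consequences, the cut relaxation of \nwst\ has integrality gap exactly $2$ on planar quasi-bipartite graphs, and planar graphs of girth five have fractional vertex-arboricity at most $5/3$, where the earlier bound was $2-1/324$. Our proofs pass through auxiliary incidence graphs to a weaker relaxation, which only asks that a certain vector on the edges satisfies the rank inequalities of the graphic matroid. We show that this relaxation can be rounded within a factor of $2$ in every graph.
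\end{abstract}

\section{Introduction}

In a vertex deletion problem we look for a cheapest set of vertices whose removal destroys all obstructions to some graph property. Every such problem has an obvious linear relaxation, with a variable for each vertex and a constraint for each obstruction. Its dual asks for a fractional packing of obstructions. The integrality gap of the relaxation therefore tells us how well packings certify the cost of a solution. In this paper the obstructions are the cycles.

\defproblem{\textsc{Weighted Feedback Vertex Set} (\wfvs)}{An undirected graph $G=(V,E)$ and weights $w:V\rightarrow \mathbb{Q}_{\geq 0}$.}{A set $S\subseteq V$ of minimum weight such that $G\setminus S$ is a forest.}

\noindent
We call the corresponding relaxation the \emph{cycle LP}:
\[
\min\Big\{ \sum_{v\in V} w(v)z_v \;:\; z\geq 0,\ \sum_{v\in V(C)}z_v\geq 1 \text{ for every cycle } C \text{ of } G\Big\}.
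\]
On general graphs its integrality gap is $\Theta(\log n)$~\cite{BGNR}. The factor two approximation algorithms for \wfvs~\cite{BBF,BG} are analyzed against other relaxations, built from \emph{density constraints}~\cite{CGHW,CCFKW}.

On planar graphs the gap is a constant~\cite{BGNR}. Goemans and Williamson~\cite{GW} gave a primal-dual framework for hitting \emph{uncrossable} families of cycles in planar graphs, one such family being the set of all cycles. They proved the bound $3$ and announced $9/4$. Berman and Yaroslavtsev~\cite{BY} found that the second algorithm has ratio $18/7$, and designed one with ratio $2.4$. To our knowledge this is still the best upper bound, even for the family of all cycles; see also~\cite{STV}. An easy weighted example gives the lower bound $2$. Planar \wfvs\ has an approximation scheme~\cite{CCKMM}, but that scheme does not compare its output with the cycle LP. The question we answer is where between $2$ and $2.4$ the gap lies.

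\medskip
\noindent
{\bf Our Results and Methods.} Our main result shows that the lower bound is the truth.

\begin{theorem}\label{thm:planar}
Let $G$ be embeddable in the plane or in the projective plane, and let $z$ be feasible for the cycle LP. In polynomial time we can find a feedback vertex set $S\subseteq \supp(z)$ with $w(S)\leq 2\sum_v w(v)z_v$. The integrality gap of the cycle LP on planar graphs is exactly $2$.
\end{theorem}

By linear programming duality, a planar graph thus has a feedback vertex set at most twice as large as a maximum fractional packing of cycles. This is the fractional version of Jones' conjecture~\cite{KLL}, which asserts the same for packings of vertex-disjoint cycles.

We give two applications. The first is to \nwst, whose cut relaxation on planar graphs also has constant gap~\cite{DHK}, the best bound known to us being again $2.4$~\cite{BY}. An instance is \emph{quasi-bipartite} if no two non-terminals are adjacent.

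\begin{theorem}\label{thm:steiner}
The cut LP for \nwst\ has integrality gap exactly $2$ on planar quasi-bipartite instances.
\end{theorem}

The second is to the fractional vertex-arboricity $\vaf$. Bonamy, Kardo\v{s}, Kelly and Postle~\cite{BKKP} proved that $\vaf(G)\leq 2-1/324$ for planar graphs of girth at least five. We obtain $5/3$. We also obtain a fractional analogue of Burr's theorem~\cite{Burr} that vertex-arboricity is at most arboricity.

\begin{theorem}\label{thm:arboricity}
A planar graph $G$ of girth at least $g\geq 3$ has $\vaf(G)\leq g/(g-2)$. Moreover, for every loopless graph with an edge, $\vaf(G)$ is at most the fractional arboricity of $G$.
\end{theorem}

Our approach bears some resemblance to the algorithm of Agrawal, Kolay, Lokshtanov and Saurabh~\cite{AKLS} for \textsc{Block Graph Vertex Deletion}. They replace the input by the bipartite incidence graph of its vertices and its maximal cliques, forbid the deletion of the clique nodes, and hand the result to a subroutine for \wfvs. For us, faces take the place of cliques. In Section~\ref{sec:planar} the incidence graph of vertices and faces turns the cycle constraints into constraints about forests. Counting such incidences with Euler's formula is also central to~\cite{GW,BY}, where it is applied to a minimal integral solution; we apply it to the fractional one. In Section~\ref{sec:steiner} the resemblance to~\cite{AKLS} is closer, as we solve \wfvs\ on an auxiliary bipartite graph whose face nodes are forbidden.

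Our subroutine is a rounding algorithm. For $F\subseteq E$, let $d_F(v)$ be the degree of $v$ in $(V,F)$ and let $\nu(F)$ be the dimension of the cycle space of $(V,F)$. We define the \emph{forest relaxation} by
\begin{equation}\label{eq:W}
W(G)=\Big\{z\in \RR^V_{\geq 0} \;:\; \sum_{v\in V} d_F(v)\,z_v\geq \nu(F) \text{ for every } F\subseteq E\Big\}.
\end{equation}

\begin{theorem}\label{thm:round}
Let $G$ be any graph and let $z\in W(G)$. In polynomial time we can find a feedback vertex set $S\subseteq \supp(z)$ with $w(S)\leq 2\sum_v w(v)z_v$.
\end{theorem}

The work closest to Theorem~\ref{thm:round} is that of Chandrasekaran, Chekuri and Kulkarni~\cite{CCK}. Confirming a conjecture of Fiorini, they show that extreme points of the strong density polyhedron, and of its edge version, have a coordinate of value at least $1/2$. Their constraints have the coefficient $d_F(v)-1$ where (\ref{eq:W}) has $d_F(v)$. This difference decides whether the planar argument works. On $K_4$ the vector with all entries $1/3$ is feasible for the cycle LP, but it violates the strong density constraint for the whole graph, since $4\cdot 2\cdot\frac13<3$. It is also an extreme point of the cycle LP, so iterative rounding on that LP does not give the factor $2$ either. We show that the larger polyhedron $W(G)$ still has the extreme point property. The proof uses the uncrossing and iterative rounding method of Jain~\cite{Jain,LRS}, together with the observation from~\cite{CCFKW,CCK} that uncrossing becomes possible once all coordinates are below $1/2$.

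We do not improve the bound $2.4$ for the other uncrossable families of~\cite{GW}, such as directed or odd cycles, or for general planar instances of \nwst. For unit weights in planar graphs we obtain the upper bound $2$ but do not claim that it is tight.

\section{Preliminaries}

We collect here the notation and the standard facts that we use.

\vspace*{2mm}
\noindent
\textbf{Graphs.} Graphs are finite and may have loops and parallel edges. A loop is a cycle, as is a pair of parallel edges, and a loop contributes two to the degree of its vertex. For $U\subseteq V$, we write $E[U]$ for the set of edges with both ends in $U$. For $F\subseteq E$, the \emph{rank} $r(F)$ is the size of a largest acyclic subset of $F$. Thus $\nu(F)=|F|-r(F)$, and $r$ is submodular. The incidence vector of $F$ is $\chi^F$. For a vector $x$ and a set $A$ of its coordinates, $x(A)=\sum_{a\in A}x_a$. We write $\supp(z)$ for the set of nonzero coordinates of $z$, and $w\cdot z$ for $\sum_v w(v)z_v$.

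Two sets \emph{cross} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members cross. The \emph{children} of a member $U$ of a laminar family are the maximal members properly contained in $U$.

\vspace*{2mm}
\noindent
\textbf{Embeddings.} We use the following facts from~\cite{MT}. A connected graph that embeds in the plane or in the projective plane has a cellular embedding in a surface of Euler genus $\gamma\leq 1$. If the graph has $n$ vertices and $m$ edges, such an embedding has $m-n+2-\gamma$ faces, each bounded by a closed walk. Around a vertex of degree $d$ there are $d$ \emph{corners}, one between each two consecutive edge ends, and each corner is visited once by exactly one facial walk. A \emph{bond} is a minimal nonempty edge cut. If $D$ is a connected plane graph, then the bonds of $D$ correspond exactly to the cycles of its dual $D^*$.

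\vspace*{2mm}
\noindent
\textbf{Linear Programming.} The \emph{integrality gap} of a relaxation on a class of instances is the supremum, over the class, of the integral optimum divided by the fractional optimum. Inputs to algorithms are rational. A submodular function can be minimized in polynomial time. Suppose that a nonempty polyhedron in $\RR^n_{\geq 0}$ is given by inequalities of polynomial encoding length and has a polynomial time separation algorithm. Then an extreme point minimizing a nonnegative linear function over it can be found in polynomial time~\cite{GLS}.

\section{Rounding Algorithm for \textsc{Weighted Feedback Vertex Set}}\label{sec:round}

This section proves Theorem~\ref{thm:round}. The graph $G=(V,E)$ is arbitrary, and no embedding is involved. The main step is the following lemma.

\begin{lemma}\label{lem:extreme}
If $G$ contains a cycle, then every extreme point of $W(G)$ has a coordinate of value at least $1/2$.
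\end{lemma}

We prepare its proof in the next two subsections. Throughout both of them we fix a point $z\in W(G)$ with
\[ z_v<1/2 \quad\text{for every } v\in V. \]
Then $G$ has no loops, because the constraint for a loop at $v$ reads $2z_v\geq 1$.

\subsection{Tight Sets}

For an edge $e=uv$, put $x_e=1-z_u-z_v$. By our assumption, $0<x_e\leq 1$. Since $\sum_v d_F(v)z_v=|F|-x(F)$, the constraint for $F$ in (\ref{eq:W}) is equivalent to
\begin{equation}\label{eq:rank}
x(F)\leq r(F).
\end{equation}
For a nonempty set $U\subseteq V$ we define
\[ \sla(U)=|U|-1-x(E[U]). \]
As $r(E[U])\leq |U|-1$, all slacks are nonnegative. We say that $U$ is \emph{tight} if $\sla(U)=0$. Note that every singleton is tight.

\begin{lemma}\label{lem:uncross}
If $A$ and $B$ are intersecting tight sets, then $A\cap B$ and $A\cup B$ are tight, and
$\chi^{E[A]}+\chi^{E[B]}=\chi^{E[A\cap B]}+\chi^{E[A\cup B]}$.
\end{lemma}
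\begin{proof}
Let $Q$ be the set of edges between $A\setminus B$ and $B\setminus A$. Considering each edge separately, we get
\[ \chi^{E[A]}+\chi^{E[B]}+\chi^Q=\chi^{E[A\cap B]}+\chi^{E[A\cup B]}. \]
Together with $|A|+|B|=|A\cap B|+|A\cup B|$, this gives
\[ 0=\sla(A)+\sla(B)=\sla(A\cap B)+\sla(A\cup B)+x(Q). \]
The three terms on the right are nonnegative, so they all vanish. Since $x$ is positive on every edge, $Q$ is empty. \qed
\end{proof}

Fix an inclusion-wise maximal laminar family $\LL$ of tight sets. A singleton crosses no set, so $\LL$ contains all singletons. The next lemma is standard~\cite{LRS}; we include its proof for completeness.

\begin{lemma}\label{lem:span}
For every tight set $U$, the vector $\chi^{E[U]}$ is a linear combination of the vectors $\chi^{E[L]}$ with $L\in \LL$.
\end{lemma}
\begin{proof}
Among the counterexamples, choose $U$ crossing as few members of $\LL$ as possible. Since $U\notin\LL$ and $\LL$ is maximal, $U$ crosses some $L\in \LL$. By Lemma~\ref{lem:uncross}, the sets $U\cap L$ and $U\cup L$ are tight, and at least one of them is a counterexample. Neither of them crosses $L$. Hence we reach a contradiction once we show that every $M\in\LL$ that crosses one of them also crosses $U$.
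\begin{itemize}
\item Suppose that $M$ crosses $U\cap L$. Then $M$ meets $L$ and does not contain $L$, so $M\subseteq L$. It follows that $M$ meets $U$ and is not contained in $U$. Also $U\setminus M\supseteq U\setminus L\neq\emptyset$.
\item Suppose that $M$ crosses $U\cup L$. Then $M$ is contained in neither $U$ nor $L$, so either $M\supseteq L$ or $M\cap L=\emptyset$. In the first case $M\cap U\supseteq L\cap U\neq\emptyset$ and $U\setminus M=(U\cup L)\setminus M\neq \emptyset$. In the second case $M\cap U=M\cap (U\cup L)\neq\emptyset$ and $U\setminus M\supseteq U\cap L\neq\emptyset$.
\end{itemize}
In every case $M$ crosses $U$. \qed
\end{proof}

\subsection{Bounding the number of independent tight constraints}

Let $P=\supp(z)$. For $U\subseteq V$, define the vector $a(U)\in \RR^P$ by $a(U)_v=d_{E[U]}(v)$. It is the image of $\chi^{E[U]}$ under a linear map that does not depend on $U$. If $U$ is a singleton or is disjoint from $P$, then $a(U)=0$.

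We first show that a tight set cannot yield a new constraint by growing only through vertices of value zero. This is the one place where we use $z_v<1/2$ for more than the positivity of $x$.

\begin{lemma}\label{lem:grow}
If $A\subseteq U$ are tight sets and $U\setminus A$ is disjoint from $P$, then $a(U)=a(A)$.
\end{lemma}
\begin{proof}
Let $Y=U\setminus A$. Every edge of $E[Y]$ has $x_e=1$, so $G[Y]$ is a forest by (\ref{eq:rank}). For the vertex set $K$ of a component of this forest, let $b(K)$ be the sum of $x_e$ over the edges between $K$ and $A$. As $A$ is tight and $x(E[K])=|K|-1$, we have
\[ \sla(A\cup K)=1-b(K) \qquad\text{and}\qquad \sla(U)=\sum_K \big(1-b(K)\big). \]
The first identity shows that each term of the sum is nonnegative. The sum is zero, and therefore $b(K)=1$ for every $K$.

An edge from $u\in A$ to $K$ has $x_e=1-z_u>1/2$. Hence there is exactly one edge between $A$ and $K$. This edge has $x_e=1$, so its end in $A$ is not in $P$. We conclude that no edge of $E[U]\setminus E[A]$ has an end in $P$, which means that $a(U)=a(A)$. \qed
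\end{proof}

For $U\in \LL$, let $\rho(U)$ be the dimension of the span of $\{a(L): L\in \LL,\ L\subseteq U\}$. Note that $\rho(U)=0$ when $U$ is disjoint from $P$.

\begin{lemma}\label{lem:count}
If $U\in\LL$ meets $P$, then $\rho(U)\leq |U\cap P|-1$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. If $U$ is a singleton, both sides are zero. Otherwise the children of $U$ partition $U$, because $\LL$ contains all singletons. Let $U_1,\dots,U_q$ be the children that meet $P$, where $q\geq 1$. We distinguish two cases.
\begin{itemize}
\item $q\geq 2$. The vector $a(U)$ adds at most one to the dimension. By induction,
\[ \rho(U)\leq 1+\sum_{i=1}^q \big(|U_i\cap P|-1\big)=|U\cap P|+1-q\leq |U\cap P|-1. \]
\item $q=1$. Lemma~\ref{lem:grow} gives $a(U)=a(U_1)$. Hence $\rho(U)=\rho(U_1)$, which is at most $|U_1\cap P|-1=|U\cap P|-1$ by induction. \qed
\end{itemize}
\end{proof}

We can now prove the extreme point property.

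\begin{proof}[of Lemma~\ref{lem:extreme}]
Let $z\in W(G)$ have all coordinates below $1/2$. We show that $z$ is not an extreme point.

The constraint for the edge set of a cycle $C$ reads $2z(V(C))\geq 1$, so $P\neq\emptyset$. The maximal members of $\LL$ partition $V$, and at least one of them meets $P$. Summing Lemma~\ref{lem:count} over those that meet $P$, we see that the vectors $a(L)$, $L\in\LL$, span a space of dimension at most $|P|-1$. By Lemma~\ref{lem:span}, this space contains $a(U)$ for every tight set $U$. Choose a nonzero vector $\delta\in \RR^P$ orthogonal to it, and extend $\delta$ by zeros to $V$.

Let $z'=z+\varepsilon\delta$, where $\varepsilon$ has either sign, and put $x'_{uv}=1-z'_u-z'_v$. For every $U$ we have
\[ x'(E[U])=x(E[U])-\varepsilon\sum_{v\in P}a(U)_v\,\delta_v, \]
so $x'(E[U])=|U|-1$ whenever $U$ is tight. For sufficiently small $|\varepsilon|$ we also have $z'\geq 0$, $x'\geq 0$, and $x'(E[U])\leq |U|-1$ for every nonempty $U$ that is not tight.

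Now let $F\subseteq E$, and let $K_1,\dots,K_t$ be the vertex sets of the components of $(V,F)$. Then
\[ x'(F)\leq \sum_{i=1}^t x'(E[K_i])\leq \sum_{i=1}^t\big(|K_i|-1\big)=r(F). \]
Thus $z'\in W(G)$ for both signs of $\varepsilon$, and $z$ is not an extreme point. \qed
\end{proof}

\subsection{Algorithm for \wfvs}

\noindent\textbf{Description of the Algorithm.} The input is a triple $(G,w,z)$ with $z\in W(G)$. If $G$ is a forest, we return the empty set. Otherwise we compute an extreme point $y$ minimizing $w\cdot y$ over
\[ W_z(G)=\{y\in W(G): y_v=0 \text{ for all } v\notin\supp(z)\}. \]
We pick a vertex $v$ with $y_v\geq 1/2$ and call the algorithm on $G\setminus\{v\}$ with the restrictions of $w$ and $y$. If that call returns $S'$, we return $S'\cup\{v\}$.

\begin{lemma}\label{lem:time}
The algorithm is well defined and runs in polynomial time.
\end{lemma}
\begin{proof}
The set $W_z(G)$ contains $z$ and is a face of $W(G)$. Hence $y$ is an extreme point of $W(G)$, and $v$ exists by Lemma~\ref{lem:extreme}. The restriction of $y$ lies in $W(G\setminus\{v\})$, because every constraint of that polyhedron is also a constraint of $W(G)$.

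To separate a point $y$ from $W(G)$, we check nonnegativity and minimize the function
\[ F\mapsto \sum_{u} d_F(u)\,y_u-|F|+r(F). \]
This function is the sum of a modular function and $r$, so it is submodular. Hence each extreme point can be computed in polynomial time. The linear program in a call depends only on the current graph, the weights and a support, and there are at most $|V|+1$ calls. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:time} it suffices to check the output $S$, which we do by induction on $|V|$. The claim is trivial for forests. Otherwise $S=S'\cup\{v\}$, where $S'$ is a feedback vertex set of $G\setminus\{v\}$. So $S$ is a feedback vertex set of $G$, and $S\subseteq \supp(y)\subseteq\supp(z)$. Finally,
\[ w(S)=w(v)+w(S')\leq 2w(v)y_v+2\sum_{u\neq v}w(u)y_u=2\,w\cdot y\leq 2\,w\cdot z. \]
This completes the proof. \qed
\end{proof}

\section{Integrality Gap for Planar \wfvs}\label{sec:planar}

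We now bring in the embedding and show that the cycle constraints imply those of the forest relaxation.

Let $H$ be a connected graph with a cellular embedding, and let $\Phi$ be its set of faces. The auxiliary bipartite graph $\hat H$ has the parts $V(H)$ and $\Phi$. For each corner at a vertex $v$ that lies in a face $\varphi$, it has one edge between $v$ and $\varphi$. Thus every vertex of $H$ has the same degree in $\hat H$ as in $H$.

\begin{lemma}\label{lem:face}
If $H$ has minimum degree at least two, then for every $\varphi\in\Phi$ the neighbors of $\varphi$ in $\hat H$ include all vertices of some cycle of $H$.
\end{lemma}
\begin{proof}
Each corner lies between two distinct edge ends. Therefore the facial walk of $\varphi$ never traverses an edge and then immediately returns along it. A closed walk of positive length whose edges form a tree has to return in this way at a leaf of the tree. Hence the edges of the facial walk contain a cycle. Every vertex of this cycle is visited by the walk, and so is adjacent to $\varphi$ in $\hat H$. \qed
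\end{proof}

\begin{lemma}\label{lem:transfer}
Let $G$ be embeddable in the plane or in the projective plane. Then every feasible solution $z$ of the cycle LP belongs to $W(G)$.
\end{lemma}
\begin{proof}
Suppose not, and let $F$ be an inclusion-wise minimal edge set whose constraint in (\ref{eq:W}) is violated. Then $F\neq\emptyset$. Let $H$ be the graph formed by the edges of $F$ and their ends.

Both sides of the constraint are additive over the components of $H$, so $H$ is connected by minimality. Removing the edge at a vertex of degree one leaves $\nu(F)$ unchanged and does not increase the left side. Hence $H$ has minimum degree at least two.

Take a cellular embedding of $H$ of Euler genus $\gamma\leq 1$. Its number of faces is
\[ |\Phi|=|F|-|V(H)|+2-\gamma=\nu(F)+1-\gamma\geq \nu(F). \]
Give each edge $v\varphi$ of $\hat H$ the value $z_v$. Summed at the vertices of $H$, these values total $\sum_v d_F(v)z_v$. By Lemma~\ref{lem:face} and the cycle constraints, the edges at each node $\varphi$ have total value at least $1$. Therefore
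\[ \sum_v d_F(v)\,z_v\geq |\Phi|\geq \nu(F), \]
which contradicts the choice of $F$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:planar}]
By Lemma~\ref{lem:transfer} we have $z\in W(G)$, and Theorem~\ref{thm:round} produces the required set $S$. In particular, the gap is at most $2$.

For the lower bound, take the planar graph $K_{2,k}$. Give weight $k$ to the two vertices on one side and weight $1$ to the $k$ vertices on the other. Every cycle contains two vertices of the second kind, so assigning $1/2$ to each of them is feasible and costs $k/2$. A feedback vertex set contains either a vertex of the first kind or at least $k-1$ vertices of the second. The ratio is therefore at least $2(k-1)/k$, which tends to $2$. \qed
\end{proof}

\begin{remark}
For $K_n$ with unit weights, the fractional optimum is at most $n/3$ and the integral optimum is $n-2$. The graph $K_6$ embeds in the projective plane, so there the factor $2$ is attained even with unit weights. The graph $K_7$ embeds in the torus and has ratio at least $15/7$. Thus Theorem~\ref{thm:planar} does not extend to the torus.
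\end{remark}

\section{Integrality Gap for \nwst}\label{sec:steiner}

In this section we prove Theorem~\ref{thm:steiner} by a reduction to planar \wfvs.

\defproblem{\textsc{Planar Quasi-Bipartite} \nwst}{A connected simple planar graph $B$, a nonempty set $T\subseteq V(B)$ of terminals such that $R=V(B)\setminus T$ is independent, and weights $w:R\rightarrow\mathbb{Q}_{\geq 0}$.}{A set $A\subseteq R$ of minimum weight such that $B[T\cup A]$ is connected.}

\noindent
The \emph{cut LP} minimizes $w\cdot z$ over $z\in\RR^R_{\geq 0}$, subject to $z(Z)\geq 1$ for every set $Z\subseteq R$ whose removal separates two terminals. We first simplify the instance.

\begin{redrule}\label{rr:contract}
If two terminals are adjacent, contract them into one terminal and merge any parallel edges.
\end{redrule}

\begin{redrule}\label{rr:leaf}
If a vertex of $R$ has at most one neighbor, delete it.
\end{redrule}

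Both rules preserve planarity and the independence of $R$. The first does not change which subsets of $R$ connect or separate the terminals. The second removes a vertex that lies on no path between terminals. Hence neither rule changes the integral or the fractional optimum.

Assume from now on that neither rule applies and that $|T|\geq 2$. Then $B$ is bipartite with parts $T$ and $R$. For $\emptyset\neq X\subsetneq T$, let $\Gamma(X)$ be the set of vertices of $R$ with neighbors both in $X$ and in $T\setminus X$. The removal of $\Gamma(X)$ separates $X$ from $T\setminus X$, so the cut LP requires $z(\Gamma(X))\geq 1$.

Fix a plane embedding of $B$. Let $s\in R$ have the neighbors $t_1,\dots,t_d$ in cyclic order, where $d\geq 2$. For each $i$, with indices modulo $d$, draw a new edge from $t_i$ to $t_{i+1}$ that closely follows the path $t_i\,s\,t_{i+1}$ through the corresponding corner at $s$. These $d$ edges form a cycle $D_s$. After doing this for every $s$, erase $R$ together with the original edges. We obtain a connected plane graph $D$ on $T$ in which every $D_s$ bounds its own face $\varphi_s$, namely the face in which $s$ was drawn.

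Our auxiliary graph is the dual $\hat B=D^*$. It is bipartite, with the nodes $\varphi_s$ on one side and the remaining faces of $D$ on the other. The nodes on the second side must not be deleted. We enforce this through the fractional solution: given $z\in\RR^R_{\geq0}$, we define $\hat z$ to be $z_s$ on $\varphi_s$ and zero on all other nodes.

\begin{lemma}\label{lem:dual}
(a) If $z$ is feasible for the cut LP, then $\hat z$ is feasible for the cycle LP of $\hat B$. (b) If $A\subseteq R$ and $\{\varphi_s:s\in A\}$ is a feedback vertex set of $\hat B$, then $B[T\cup A]$ is connected.
\end{lemma}
\begin{proof}
The edges of $\hat B$ at $\varphi_s$ are exactly the duals of the edges of $D_s$. Moreover, $D_s$ has an edge between $X$ and $T\setminus X$ if and only if $s\in\Gamma(X)$.

For (a), let $C$ be a cycle of $\hat B$. It is dual to a bond of $D$, say the one between $X$ and $T\setminus X$. By the above, $C$ contains $\varphi_s$ if and only if $s\in\Gamma(X)$. Hence $\hat z(V(C))=z(\Gamma(X))\geq 1$.

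For (b), suppose that $B[T\cup A]$ is disconnected. Each of its components contains a terminal. Let $X$ be the set of terminals in one component. Then $\emptyset\neq X\subsetneq T$ and $A\cap\Gamma(X)=\emptyset$. Thus the cut of $D$ between $X$ and $T\setminus X$ contains no edge of $D_s$ for any $s\in A$. Since $D$ is connected, this cut contains a bond. The dual of that bond is a cycle of $\hat B$ that avoids $\{\varphi_s:s\in A\}$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:steiner}]
Let $z$ be an optimal solution of the cut LP. Give each node $\varphi_s$ the weight $w(s)$, and give the other nodes arbitrary nonnegative weights. By Lemma~\ref{lem:dual}(a) we may apply Theorem~\ref{thm:planar} to $\hat B$ and $\hat z$. The resulting feedback vertex set lies in $\supp(\hat z)$, so it has the form $\{\varphi_s:s\in A\}$, and $w(A)\leq 2\,w\cdot z$. By Lemma~\ref{lem:dual}(b), the set $A$ is a solution.

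For the lower bound, let $B$ be a cycle of length $2k$ on which terminals alternate with non-terminals of weight $1$. Every solution uses at least $k-1$ non-terminals. At least two non-terminals are needed to separate two terminals, so the vector with all entries $1/2$ is feasible and costs $k/2$. The ratio tends to $2$. \qed
\end{proof}

\section{Improved Bound for Fractional Vertex-Arboricity}

For a loopless graph $G$, the \emph{fractional vertex-arboricity} $\vaf(G)$ is the least $t$ for which some probability distribution on the induced forests of $G$ contains each vertex with probability at least $1/t$. If $G$ has an edge, its \emph{fractional arboricity} is the maximum of $|E[U]|/(|U|-1)$ over all sets $U\subseteq V$ with $|U|\geq 2$. We restate Theorem~\ref{thm:round} in terms of distributions.

\begin{lemma}\label{lem:distribution}
For every rational $z\in W(G)$ there is a random feedback vertex set $S$ of $G$ with $\Pr[v\in S]\leq 2z_v$ for all $v\in V$.
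\end{lemma}
\begin{proof}
Let $Q$ be the set of vectors that are coordinatewise at least some convex combination of incidence vectors of feedback vertex sets. We need to show that $2z\in Q$. The set $Q$ is a rational polyhedron that is closed under increasing coordinates. So if $2z\notin Q$, there is a rational vector $w\geq 0$ such that $2\,w\cdot z<w(S)$ for every feedback vertex set $S$. This contradicts Theorem~\ref{thm:round}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:arboricity}]
Let $G$ be planar of girth at least $g$. The vector with all entries $1/g$ is feasible for the cycle LP, so it lies in $W(G)$ by Lemma~\ref{lem:transfer}. The complement of the random set from Lemma~\ref{lem:distribution} induces a forest and contains each vertex with probability at least $1-2/g$. Hence $\vaf(G)\leq g/(g-2)$.

Now let $G$ be any loopless graph with an edge, and let $\alpha\geq 1$ be its fractional arboricity. Put $z_v=(1-1/\alpha)/2$ for every $v$. Let $F\subseteq E$. Summing over the components of $(V,F)$ gives $|F|\leq \alpha\, r(F)$, and therefore
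\[ \sum_v d_F(v)\,z_v=|F|-|F|/\alpha\geq |F|-r(F)=\nu(F). \]
Thus $z\in W(G)$. By Lemma~\ref{lem:distribution}, some random induced forest contains each vertex with probability at least $1-2z_v=1/\alpha$. Hence $\vaf(G)\leq\alpha$. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLS}
A.~Agrawal, S.~Kolay, D.~Lokshtanov, and S.~Saurabh.
A faster FPT algorithm and a smaller kernel for block graph vertex deletion.
In {\em LATIN}, 2016.

\bibitem{BBF}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
{\em SIAM J. Discrete Math.}, 12(3):289--297, 1999.

\bibitem{BGNR}
R.~Bar-Yehuda, D.~Geiger, J.~Naor, and R.~M. Roth.
Approximation algorithms for the feedback vertex set problem with applications to constraint satisfaction and Bayesian inference.
{\em SIAM J. Comput.}, 27(4):942--959, 1998.

\bibitem{BG}
A.~Becker and D.~Geiger.
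Optimization of Pearl's method of conditioning and greedy-like approximation algorithms for the vertex feedback set problem.
{\em Artif. Intell.}, 83(1):167--188, 1996.

\bibitem{BY}
P.~Berman and G.~Yaroslavtsev.
Primal-dual approximation algorithms for node-weighted network design in planar graphs.
In {\em APPROX}, 2012.

\bibitem{BKKP}
M.~Bonamy, F.~Kardo\v{s}, T.~Kelly, and L.~Postle.
Fractional vertex-arboricity of planar graphs.
arXiv preprint, 2020.

\bibitem{Burr}
S.~A. Burr.
An inequality involving the vertex arboricity and edge arboricity of a graph.
{\em J. Graph Theory}, 10(3):403--404, 1986.

\bibitem{CCFKW}
K.~Chandrasekaran, C.~Chekuri, S.~Fiorini, S.~Kulkarni, and S.~Weltge.
Polyhedral aspects of feedback vertex set and pseudoforest deletion set.
arXiv:2303.12850, 2023.

\bibitem{CCK}
K.~Chandrasekaran, C.~Chekuri, and S.~Kulkarni.
An iterative rounding 2-approximation for feedback vertex set via AI-assisted proof of an extreme point property.
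arXiv:2609.04414, 2026.

\bibitem{CGHW}
F.~A. Chudak, M.~X. Goemans, D.~S. Hochbaum, and D.~P. Williamson.
A primal-dual interpretation of two 2-approximation algorithms for the feedback vertex set problem in undirected graphs.
{\em Oper. Res. Lett.}, 22:111--118, 1998.

\bibitem{CCKMM}
V.~Cohen-Addad, \'E.~Colin~de Verdi\`ere, P.~N. Klein, C.~Mathieu, and D.~Meierfrankenfeld.
Approximating connectivity domination in weighted bounded-genus graphs.
In {\em STOC}, 2016.

\bibitem{DHK}
E.~D. Demaine, M.~Hajiaghayi, and P.~N. Klein.
Node-weighted Steiner tree and group Steiner tree in planar graphs.
{\em ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
Primal-dual approximation algorithms for feedback problems in planar graphs.
{\em Combinatorica}, 18(1):37--59, 1998.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}.
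Springer, 1988.

\bibitem{Jain}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
{\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{KLL}
T.~Kloks, C.~M. Lee, and J.~Liu.
New algorithms for $k$-face cover, $k$-feedback vertex set, and $k$-disjoint cycles on plane and planar graphs.
In {\em WG}, 2002.

\bibitem{LRS}
L.~C. Lau, R.~Ravi, and M.~Singh.
{\em Iterative Methods in Combinatorial Optimization}.
Cambridge University Press, 2011.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
{\em Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{STV}
N.~Schlomberg, H.~Thiele, and J.~Vygen.
Packing cycles in planar and bounded-genus graphs.
In {\em SODA}, 2023.

\end{thebibliography}

\end{document}
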